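\documentclass{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\pp}{pp}

\begin{document}

\title[Cardinalities of $pp$-bases]{The cardinalities of independent generating sets\\ of elements of prime power order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $pp$-base of a finite group is an independent generating set whose elements have prime power order. Lucchini and Spiga showed that the $pp$-bases of a non-solvable group have at least two different cardinalities. We prove that in every finite group these cardinalities form an interval, and that there are at least $\max\{b+1,\,2b-\log_{84}b-18\}$ of them if the group has $b\ge1$ non-abelian chief factors. For every $b$ we construct such a group with at most $2b-\log_{85}b+8$ of them.
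\end{abstract}
\maketitle

\section{Introduction}

All groups considered here are finite. A \textbf{\textit{$pp$-element}} of a group $G$ is an element of prime power order, the identity included. A generating set of $G$ is \textbf{\textit{independent}} if none of its proper subsets generates $G$. It is a \textbf{\textit{$pp$-base}} if, in addition, it consists of $pp$-elements. We write
\begin{description}
\item[$d_{pp}(G)$] for the least number of $pp$-elements generating $G$;
\item[$m(G)$] for the largest cardinality of an independent generating set of $G$;
\item[$s(G)$] for the number of different cardinalities of the $pp$-bases of $G$.
\end{description}
The groups with $s(G)=1$ are the $\mathcal B_{pp}$-groups of Krempa and Stocka~\cite{ks,st}. Lucchini and Spiga~\cite{ls} completed their classification by proving that $s(G)\ge2$ whenever $G$ has a non-abelian chief factor. Our main result identifies the cardinalities that occur and shows how their number must grow with the number of such factors.

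\begin{theorem}\label{main}
Let $G$ be a group and let $b$ be the number of non-abelian factors in a chief series of $G$.
\begin{enumerate}
\item\label{m1} $G$ has a $pp$-base of cardinality $k$ if and only if $d_{pp}(G)\le k\le m(G)$.
\item\label{m2} If $b\ge1$, then
$$s(G)\ge\max\{b+1,\ 2b-\log_{84}b-18\}.$$
\item\label{m3} For every $b\ge1$ there is a group $G$ with $b$ non-abelian chief factors and
$$s(G)\le\min\{2b,\ 2b-\log_{85}b+8\}.$$
\end{enumerate}
\end{theorem}

Thus the coefficient $2$ in~\eqref{m2} is optimal, the logarithmic term cannot be omitted, and $84$ cannot be replaced by $85$, whatever the additive constant. We do not find the exact minimum of $s(G)$ for each $b$. For instance, when $b=2$ the theorem only says that it is $3$ or $4$. The theorem of Lucchini and Spiga is the case $k=1$ of the following consequence.

\begin{corollary}\label{cor}
If $s(G)\le k$, then $G$ has at most $\min\{k-1,\ \frac12(k+\log_{84}k)+9\}$ non-abelian chief factors.
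\end{corollary}

For generators of arbitrary order, the analogue of Theorem~\ref{main}\eqref{m1} follows from Tarski's irredundant basis theorem~\cite[Chapter~II, Theorem~4.4]{bs}. In that setting the groups with one cardinality were classified in~\cite{ak}, and those with two were studied in~\cite{ls2}. These results do not carry over directly to $pp$-bases: a product of $pp$-elements need not be a $pp$-element, and the lifts given by Gasch\"utz's lemma need not have prime power order. We overcome the first difficulty in Proposition~\ref{closed} and the second in Lemma~\ref{lift}.

The latter lemma also shows that non-abelian chief factors contribute only logarithmically to $d_{pp}(G)$.

\begin{theorem}\label{bound}
Suppose that a chief series of $G$ has $b\ge1$ non-abelian factors and $c$ abelian non-Frattini factors. Then $d_{pp}(G)\le c+\log_{16}b+19$.
\end{theorem}

A logarithmic term is needed here too, since $d_{pp}(\Alt(5)^b)\ge\log_{25}b$.

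Section~\ref{prelim} contains the notation and the results that we quote, several of which depend on the Classification of Finite Simple Groups. Theorem~\ref{main} and Corollary~\ref{cor} are proved in Section~\ref{proofs}, and Theorem~\ref{bound} in Section~\ref{last}.

\section{Preliminaries}\label{prelim}
\subsection{Notation}
We write $\pp(G)$ for the set of $pp$-elements of $G$. If $N\unlhd G$, every $p$-element of $G/N$ is the image of a $p$-element of $G$, and we always lift $p$-elements to $p$-elements. A chief factor $A/B$ of $G$ is \textbf{\textit{Frattini}} if $A/B\le\Phi(G/B)$.

Let $H$ be almost simple with socle $S$, and let $K$ range over the subgroups with $KS=H$. We define $\nu(H)$ to be the largest cardinality of a set $Y$ which, for some $K$, is minimal subject to $\langle K,Y\rangle=H$. Multiplying by elements of $K$, we may always take $Y\subseteq S$. Following~\cite{ls}, let $t(H)$ be the least $t$ such that every $K$ generates $H$ together with at most $t$ elements of $\pp(S)$. By the Frattini argument some $K$ is proper, so \cite[Lemma~3.8]{ls} gives
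\begin{equation}\label{nu}
\nu(H)>t(H)\ge1.
\end{equation}

A \textbf{\textit{$2$-coset}} is a coset of $S$ in $\Aut(S)$ whose order in $\Out(S)$ is a power of $2$, possibly $1$. We denote by $\omega(C)$ the number of $2$-elements in the $2$-coset $C$, and by $\omega_S$ the minimum of these numbers.

We count the Tits group among the sporadic groups. As groups of Lie type, $\PSL_2(5)$, $\mathrm{Sp}_4(2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ are regarded as $\PSL_2(4)$, $\PSL_2(9)$, $\PSU_3(3)$ and $\PSL_2(8)$. Rank means $BN$-rank, and~\cite{gls} is our reference for the standard structure of these groups.

\subsection{A digression on supplements}\label{supp}
Whenever $N=S_1\times\dots\times S_n$ is a non-abelian minimal normal subgroup of $G$, with simple factors $S_i$, we use the following notation. Put $S=S_1$ and $L=\mathbf N_G(S_1)$. Let $\pi:L\to\Aut(S)$ be the conjugation action and let $H=\pi(L)$. For $U\le G$ put
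$$U^*=\pi(U\cap L).$$
If $UN=G$, then $U$ is transitive on the factors $S_i$ and $U^*S=H$.

Choose $t_1=1,t_2,\dots,t_n\in G$ with $S_1^{t_i}=S_i$, and write $S_i^g=S_{i^g}$. The \textbf{\textit{coordinates}} of $g\in G$ are the elements $h_i(g)=\pi(t_igt_{i^g}^{-1})$ of $H$. They satisfy
\begin{equation}\label{cocycle}
h_i(gg')=h_i(g)h_{i^g}(g').
\end{equation}
As $g$ runs over a coset of $N$, the tuple $(h_1(g),\dots,h_n(g))$ runs bijectively over a product of $n$ cosets of $S$.

\begin{lemma}\label{scott}
Suppose that $UN=G$ and $U^*\ge S$. Then either $U\cap N=1$, or $U\cap N$ is a direct product of full diagonal subgroups, one for each block of a $G$-invariant partition of $\{1,\dots,n\}$. If $U\cap S_1\ne1$, then $U=G$.
\end{lemma}
\begin{proof}
Both $U\cap S_1$ and the projection of $U\cap N$ to $S_1$ are normalized by $U^*$, so each is $1$ or $S_1$. Now use the transitivity of $U$ and the usual description of the subdirect subgroups of $S^n$.
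\end{proof}

\subsection{Basic results}
The next lemma is essentially due to Lucchini~\cite{l1,l2}. We include a proof of the form that we use.

\begin{lemma}\label{mjump}
Let $N$ be a minimal normal subgroup of $G$.
\begin{enumerate}
\item If $N$ is abelian, then $m(G)\ge m(G/N)$, and the inequality is strict if $N\nleq\Phi(G)$.
\item If $N$ is non-abelian, then $m(G)\ge m(G/N)+\nu(H)$, with equality if $N$ is simple.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y$ be a lift of an independent generating set of $G/N$ of cardinality $m(G/N)$. Every generating subset of $Y\cup N$ contains $Y$. If $N$ is abelian and non-Frattini, we can choose $Y$ inside a complement of $N$. This proves~(1).

Let $N$ be non-abelian. Choose $K$ and $x_1,\dots,x_\nu\in S$ realizing $\nu=\nu(H)$. For $K\le J\le H$, the elements of $G$ with all coordinates in $J$ form a subgroup $G_J$ with $G_JN=G$ and $G_J\cap S_1=J\cap S$. Choose $Y\subseteq G_K$. Then $K=\langle Y\rangle^*(K\cap S)$, so $Y\cup(K\cap S)\cup\{x_1,\dots,x_\nu\}$ generates $G$ by Lemma~\ref{scott}. No element of $Y$ can be omitted from this set. If $x_j$ is omitted, the remaining elements lie in the proper subgroup $G_J$ with $J=\langle K,x_i\mid i\ne j\rangle$. Hence $m(G)\ge|Y|+\nu$.

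Finally, let $N$ be simple and let $X$ be an independent generating set of $G$. Choose $X_1\subseteq X$ minimal with $\langle X_1\rangle N=G$, and then $X_2\subseteq X$ minimal such that $U=\langle X_1,X_2\rangle$ has $U^*=H$. If $U=G$, then $|X|\le|X_1|+|X_2|\le m(G/N)+\nu$. Otherwise Lemma~\ref{scott} shows that $U$ is a maximal subgroup complementing $N$, and so $|X|\le m(U)+1=m(G/N)+1$.
\end{proof}

Recall Gasch\"utz's lemma~\cite{ga}: if $W$ can be generated by $d$ elements, $M\unlhd W$ and $W=\langle x_1,\dots,x_d\rangle M$, then $W=\langle x_1q_1,\dots,x_dq_d\rangle$ for some $q_i\in M$. Recall also that a subgroup $A$ of a Sylow subgroup $P$ of $S$ is \textbf{\textit{strongly closed}} if $A^g\cap P\le A$ for all $g\in S$.

\begin{lemma}\label{facts}
Let $S$ be a non-abelian simple group.
\begin{enumerate}
\item\label{f1} $S$ is generated by three $2$-elements, and every subgroup of $\Out(S)$ is generated by three elements.
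\item\label{f2} Suppose that $S$ is sporadic and $p=2$, or that $S$ has Lie type, characteristic $p$ and rank at least $2$. Then a Sylow $p$-subgroup of $S$ has no proper non-trivial strongly closed subgroup.
\item\label{f3} Let $S$ have Lie type and characteristic $p$. Every element of $S$ is a product of two $p$-elements. If $x\in S$ and $\mathbf C_S(x)$ is a $p'$-group, then every non-identity $p'$-element of $S$ is a product of two conjugates of $x$.
\item\label{f4} Let $S$ be sporadic. If $x\in S$ has odd prime order, then $\langle x,x^g\rangle$ is non-solvable for some $g\in S$. The elements of order $3$ or $5$ are conjugate to their inverses, and $S$ is generated by an involution and an element of order $3$, $4$ or $5$.
\end{enumerate}
\end{lemma}
\begin{proof}
By~\cite{msw}, three involutions generate $S$ unless $S=\PSU_3(3)$. That group has a maximal subgroup $\PSL_2(7)$, which is generated by two elements of orders $2$ and $4$, so three $2$-elements suffice here too. Almost simple groups are $3$-generated by~\cite{dvl}. This gives~\eqref{f1}.

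Part~\eqref{f2} is contained in the classification of strongly closed subgroups~\cite{fo,ff}. The two statements in~\eqref{f3} are due to Ellers and Gordeev~\cite{eg} and to Gow~\cite{gow}, respectively. For the three statements in~\eqref{f4}, see \cite[Theorem~A*]{gu}, \cite{atlas} and~\cite{wo,wi}, respectively.
\end{proof}

\section{Proofs of Theorem~\ref{main} and Corollary~\ref{cor}}\label{proofs}
\subsection{Closed sets of $pp$-elements}
Call $X\subseteq\pp(G)$ \textbf{\textit{closed}} if $1\in X$ and $\pp(\langle x,y\rangle)\subseteq X$ for all $x,y\in X$.

\begin{proposition}\label{closed}
If $X$ is closed, then $X=\pp(\langle X\rangle)$.
\end{proposition}
\begin{proof}
Take a counterexample with $G=\langle X\rangle$ of least order. Since $x^y\in X$ for $x,y\in X$, the set $X$ is invariant under conjugation by $G$. For a Sylow subgroup $P$, the set $X\cap P$ is closed under multiplication, so it is a strongly closed subgroup of $P$.

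For $M\le G$ put $M_X=\langle X\cap M\rangle$, a normal subgroup of $M$. Every element is a product of powers of itself having prime power order. Hence
\begin{equation}\label{prod}
x,y\in X\text{ and }xy\in M\quad\Longrightarrow\quad xy\in M_X.
\end{equation}
This applies in particular to $[x,g]=x^{-1}x^g$, for $x\in X$ and $g\in G$. By minimality, $\pp(M_X)\subseteq X$ whenever $M<G$.

\smallskip
\noindent\textsc{Reduction to simple groups:}
Let $N$ be a minimal normal subgroup of $G$. The image of $X$ in $G/N$ is closed, so it equals $\pp(G/N)$. Let $P$ be a Sylow $p$-subgroup of $G$ and let $g\in P\setminus N$. The coset $gN$ contains an element of $X$. This is a $p$-element of $PN$, so it has an $N$-conjugate in $P\cap gN$. Therefore
\begin{equation}\label{syl}
P=(X\cap P)(N\cap P).
\end{equation}
As $X\ne\pp(G)$, it follows that $\pp(N)\nsubseteq X$.

Suppose that $N_X=1$. By~\eqref{prod}, $X$ centralizes $N$, so $N$ is central of prime order $p$. Then $P=(X\cap P)\times N$ by~\eqref{syl}. Let $\lambda:P\to N$ be the projection and $\tau:G\to N$ the associated transfer. The value $\tau(g)$ is a product of values of $\lambda$ on conjugates of powers of $g$. Hence $\tau$ is trivial on $X$, and so on $G$. But $\tau(g)=g^{|G:P|}\ne1$ for $1\ne g\in N$, a contradiction.

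Thus $N_X=N$. Since $\pp(N)\nsubseteq X$, minimality forces $N=G$. A group of prime order is not a counterexample, so $G$ is non-abelian simple. In each of the following cases we obtain the contradiction $X=\pp(G)$.

\smallskip
\noindent\textsc{Alternating groups:}
Let $G=\Alt(n)$ with $n\ge7$; the smaller ones are treated as groups of Lie type. Take $1\ne x\in X$ and a $3$-cycle $g$ not commuting with $x$. Then $[x,g]$ moves at most six points, so it lies in a point stabilizer $M$. As $M$ is simple, \eqref{prod} gives $M_X=M$. Thus $X$ contains every $pp$-element with a fixed point.

Two such elements generate $G$. For $n=7$ take $(1,2,3,4,5)$ and $(5,6,7)$. For $n\ge8$, Bertrand's postulate gives a prime $p$ with $n/2<p\le n-3$. The cycles $(1,\dots,p)$ and $(n-p+1,\dots,n)$ generate a primitive group, which is $G$ by Jordan's theorem.

\smallskip
\noindent\textsc{Sporadic groups:}
By Lemma~\ref{facts}\eqref{f4} and the odd order theorem, $X$ contains an involution. By Lemma~\ref{facts}\eqref{f2}, it contains all $2$-elements. An element $y$ of order $3$ or $5$ is inverted by a $2$-element $g$, and then $y^2=[g,y]$ shows that $y\in X$. By Lemma~\ref{facts}\eqref{f4} again, two elements of $X$ generate $G$.

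\smallskip
\noindent\textsc{Groups of Lie type:}
Let $p$ be the characteristic and let $B=P\rtimes T$ be a Borel subgroup, with $P$ a Sylow $p$-subgroup. By Lemma~\ref{facts}\eqref{f3}, it suffices to prove that $P\subseteq X$.

Suppose that the rank is $1$, so that $G$ is $\PSL_2(q)$ with $q\ne5$, $\PSU_3(q)$, ${}^2B_2(q)$ or ${}^2G_2(q)$. In these groups $G=B\cup BwB$, where $w$ normalizes but does not centralize the cyclic group $T$. Moreover, $T$ acts fixed-point-freely on $P/\Phi(P)$. Since $X\nsubseteq B$, there is some $x\in X\cap Bw$. Choose $h\in T$ not commuting with $w$. Then $xhx^{-1}h^{-1}$ lies in $B$ and is congruent to $whw^{-1}h^{-1}\ne1$ modulo $P$. By~\eqref{prod}, $B_X\nleq P$. Hence $P=[P,B_X]\le B_X$, and so $P\subseteq X$.

Suppose that the rank is at least $2$. We claim that $M_X\ne1$ for some proper parabolic subgroup $M$. Otherwise, an element $1\ne x\in X$ lies in no proper parabolic subgroup, so $\mathbf C_G(x)$ is a $p'$-group by the Borel--Tits theorem. Take a parabolic subgroup $M$ with $B<M<G$. It contains a non-identity $p'$-element, and this element lies in $M_X$ by Lemma~\ref{facts}\eqref{f3} and~\eqref{prod}. The claim follows. Since $\mathbf C_M(O_p(M))\le O_p(M)$, we have $M_X\cap O_p(M)\ne1$. Thus $X\cap P\ne1$, and Lemma~\ref{facts}\eqref{f2} gives $P\subseteq X$.
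\end{proof}

\subsection{Technical lemmas}
\begin{lemma}\label{twelve}
Let $S$ be a non-abelian simple group.
\begin{enumerate}
\item Given $2$-cosets $C_1,\dots,C_{12}$, there are $2$-elements $y_i\in C_i$ with $\langle y_1,\dots,y_{12}\rangle\ge S$.
\item $|S|_2\le\omega_S$ and $|\Aut(S)|\le\omega_S^6$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x$ be a $2$-element of $S$ and let $Q$ be a Sylow $2$-subgroup of $S$ containing $x$.

(1) By Lemma~\ref{facts}\eqref{f1}, it suffices to find $2$-elements $y_i\in C_i$, for $i\le4$, with $x\in\langle y_1,\dots,y_4\rangle$. Put $A=\langle C_1,\dots,C_4\rangle$. By the Frattini argument, we may choose $R\le\mathbf N_A(Q)$ minimal subject to $RS=A$. Any subset of $R$ generating $A$ modulo $S$ then generates $R$. In particular $R$ is $3$-generated, and also $R=\langle x_1,\dots,x_4\rangle$ for some $2$-elements $x_i\in R\cap C_i$.

The group $W=\langle R,x\rangle\le RQ$ is $4$-generated, and $W=R(W\cap Q)$ with $W\cap Q\unlhd W$. Gasch\"utz's lemma gives $q_i\in W\cap Q$ such that the elements $y_i=x_iq_i$ generate $W$. Each $y_i$ lies in $C_i$ and in the $2$-group $\langle x_i\rangle Q$.

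(2) By the Frattini argument, a $2$-coset $C$ contains a $2$-element $y$ normalizing $Q$. All elements of $yQ$ are $2$-elements, so $\omega(C)\ge|Q|$. Moreover $x=y^{-1}(yx)$, so $S$ has at most $\omega(C)^2$ elements of $2$-power order. Finally, $\Aut(S)$ acts semiregularly on the non-empty set of generating triples of $2$-elements of $S$.
\end{proof}

\begin{lemma}\label{small}
Let $H$ be almost simple with socle $S$. Then $\omega_S\ge16$. If $\nu(H)=2$, then one of the following holds:
\begin{enumerate}
\item $\omega_S\ge84$;
\item $H=\PGL_2(7)$, $\omega(S)=64$ and $\omega(H\setminus S)=112$;
\item $H=\PGL_2(11)$, $\omega(S)=56$ and $\omega(H\setminus S)=176$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $\omega_S<84$. Then $|S|_2\le64$. Also, some non-identity $2$-element of $\Aut(S)$, and hence some involution, has fewer than $84$ conjugates under $S$. Thus $S$ has a proper subgroup of index less than $84$. By the list of primitive groups of small degree~\cite[Appendix~B]{dm}, $S$ is one of
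$$\PSL_2(q),\quad \Alt(n)\ (n\le9),\quad \PSL_3(q)\ (q\le7),\quad \PSU_3(q)\ (q\le5),\quad \PSU_4(2),\quad {}^2B_2(8),\quad M_{11},\quad M_{12}.$$
For $S=\PSL_2(q)$, an $S$-class of involutions of $\Aut(S)$ has size $q(q\pm1)/2$, $q^2-1$ or, when $q$ is a square, $\sqrt q(q+1)/\gcd(2,q-1)$. Hence $q\le25$. For the groups that remain, the class sizes in~\cite{atlas} show that $\omega_S<84$ only for $\Alt(5)$, $\PSL_2(7)$, $\PSL_2(8)$ and $\PSL_2(11)$. The values of $\omega_S$ are $16$, $64$, $64$ and $56$, respectively. The outer cosets of $\PGL_2(7)$ and $\PGL_2(11)$ contain $28+84$ and $66+110$ elements of $2$-power order.

It remains to see that $\nu(H)\ge3$ for the other groups $H$ with these four socles. If $H=S$, take $K=1$ and an independent generating set of involutions. If $H=\Sym(5)$, take $K=\langle(1,2)\rangle$ and the elements $(2,3),(3,4),(4,5)$. If $H=\mathrm{P}\Gamma\mathrm{L}_2(8)$, let $K$ be the group of field automorphisms, let $\zeta$ generate $\mathbb F_8^\times$, and take
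$$\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\begin{pmatrix}\zeta&0\\0&\zeta^{-1}\end{pmatrix}.$$
These matrices generate $S$, while the three pairs generate $K$-invariant subgroups of orders $6$, $56$ and $14$.
\end{proof}

We now lift generators of $2$-power order through a non-abelian chief factor. The count of supplements in the proof follows their description by Aschbacher and Scott~\cite{as}.

\begin{lemma}\label{lift}
Let $G$ have at most $b$ non-abelian chief factors, and let $N$ be a non-abelian minimal normal subgroup of $G$, with the notation of Section~$\ref{supp}$.
\begin{enumerate}
\item\label{li1} Given $2$-elements $y_1,\dots,y_{12}\in G$, there are $2$-elements $y_i'\in y_iN$ with $\langle y_1',\dots,y_{12}'\rangle^*\ge S$.
\item\label{li2} Let $W\le G$ with $W^*\ge S$, and let $z_1,\dots,z_u$ be $2$-elements with $G=\langle W,z_1,\dots,z_u\rangle N$. Assume that
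$$n=1\ \text{ and }\ \prod_{i=1}^u\omega(\pi(z_i)S)\ge b\,|\Aut(S)|,\qquad\text{or}\qquad n\ge2\ \text{ and }\ \omega_S^{2(u-6)}\ge5b.$$
Then there are $2$-elements $z_i'\in z_iN$ with $G=\langle W,z_1',\dots,z_u'\rangle$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $z$ be a $2$-element of $G$ and let $g\in zN$. For each cycle $(i_1,\dots,i_\ell)$ of $z$ on $\{1,\dots,n\}$, the product $h_{i_1}(g)\cdots h_{i_\ell}(g)$ lies in a $2$-coset which does not depend on $g$. By~\eqref{cocycle}, applied to $g^{2^e}\in N$ for large $e$, the element $g$ is a $2$-element if and only if all these products are $2$-elements.

For the cycle starting at $1$, the product is $\pi(g^\ell)$. We can make it any $2$-element of its coset by changing only $h_1(g)$. So \eqref{li1} follows from Lemma~\ref{twelve}(1).

Now let $g$ be a uniformly random $2$-element of $zN$. Conditionally on all the other coordinates, each coordinate of $g$ is uniform on a set of at least $\omega_S$ elements. Averaging, and exposing the coordinates one at a time, we obtain the following for every $J\subseteq\{1,\dots,n\}$.
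\begin{itemize}
\item[$(*)$] Conditionally on the coordinates outside $J$, those in $J$ take any prescribed values with probability at most $\omega_S^{-|J|}$.
\end{itemize}

Choose the $2$-elements $z_i'\in z_iN$ uniformly and independently. If they do not generate $G$ together with $W$, then they all lie in a maximal subgroup $U$ with $UN=G$ and $U^*=H$. We count the two kinds of such subgroups allowed by Lemma~\ref{scott}.

\smallskip
\noindent\textsc{Complements:}
Suppose that $U\cap N=1$. Define an epimorphism $\theta:L\to H$ by $\theta(xg)=\pi(g)$, for $x\in N$ and $g\in U\cap L$. Let $g_i$ be the element of $U\cap t_iN$. Then $g_1=1$ and $h_1(g_i)\in S$. For $g\in U$ and $j=i^g$, applying~\eqref{cocycle} to $g_igg_j^{-1}$ gives
$$h_i(g)=h_1(g_i)^{-1}\,\theta(t_igt_j^{-1})\,h_1(g_j).$$
The middle factor depends only on $gN$. Hence $U$ is determined by $\theta$ and by $n-1$ elements of $S$. Given $\ker\theta$, there are $|\Aut(H)|\le|\Aut(S)|$ choices for $\theta$.

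The kernel of $\theta$ is the centralizer in $L$ of a non-abelian chief factor of $L/N$. So the number of possible kernels is at most the number of such factors in one chief series of $L/N$. Let $E$ be the core of $L$ in $G$. A non-abelian chief factor of $G$ between $N$ and $E$ splits into at most $n$ chief factors of $L$, because $L$ has at most $|G:L|=n$ orbits on its simple factors. The group $L/E\le\Sym(n-1)$ has at most $(n-1)^2$ chief factors. Thus there are at most $n(b-1)+(n-1)^2<n^2b$ kernels, and fewer than $n^2b\,|\Aut(S)|^n$ subgroups $U$ of this kind.

A complement contains just one element of each coset $z_iN$. If $n=1$, only complements occur, so \eqref{li2} is proved in this case. Assume from now on that $n\ge2$, so that $u\ge7$. By $(*)$ and Lemmas~\ref{twelve} and~\ref{small}, the probability that one of these complements contains all the $z_i'$ is at most
$$n^2b\,\omega_S^{-(u-6)n}\le4b\,\omega_S^{-2(u-6)}\le\frac45.$$

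\smallskip
\noindent\textsc{Diagonal subgroups:}
Suppose that $U\cap N$ is a product of full diagonal subgroups, over a partition with $r\le n/2$ blocks. By maximality, $U=\mathbf N_G(U\cap N)$. The partition is minimal among the invariant partitions whose blocks are not singletons. Indeed, the product of the projections of $U\cap N$ to the blocks of a finer such partition would be a $U$-invariant subgroup strictly between $U\cap N$ and $N$. A minimal partition is determined by any one point $j\ne1$ in the block of $1$, so there are at most $n-1$ of them. Each gives at most $|\Aut(S)|^{n-r}$ possibilities for $U\cap N$, and hence for $U$.

An element of $U\cap z_iN$ is determined by one coordinate from each block. By $(*)$, we have $z_i'\in U$ with probability at most $\omega_S^{-(n-r)}$. So the probability that some $U$ of this kind contains all the $z_i'$ is at most
$$(n-1)\,\omega_S^{-(u-6)n/2}\le(n-1)4^{-n}\le\frac1{16}.$$
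Since $4/5+1/16<1$, the lemma follows.
\end{proof}

The two exceptions in Lemma~\ref{small} have many more $2$-elements outside the socle than inside. To exploit this, we use the random choice familiar from the Gilbert--Varshamov bound for linear codes.

\begin{lemma}\label{code}
Let $V$ be elementary abelian of order $2^k$, let $v$ be a positive integer and let $u=k+v+6$. There are generators $z_1,\dots,z_u$ of $V$ with the following property. If $|V:V_0|=2$ and $w=|\{i\mid z_i\notin V_0\}|$, then
$$\min\{64^{u-w}112^w,\ 56^{u-w}176^w\}\ge1320\cdot84^v.$$
\end{lemma}
\begin{proof}
Choose the $z_i$ uniformly and independently. They fail to generate $V$ with probability at most $2^{k-u}\le2^{-7}$. Let $(\alpha,\beta)$ be $(64,112)$ or $(56,176)$. Then
$$(84/\alpha)^{1/6}+(84/\beta)^{1/6}<2,$$
since the left side is less than $1.0465+0.9533$ in the first case and $1.07+0.89$ in the second. For fixed $V_0$, put $Z=\alpha^{u-w}\beta^w$. The expectation of $Z^{-1/6}$ is $((\alpha^{-1/6}+\beta^{-1/6})/2)^u\le84^{-u/6}$. By Markov's inequality, $Z<1320\cdot84^v$ with probability at most
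$$1320^{1/6}\,84^{-1-k/6}<\frac4{84}\,2^{-k}.$$
There are fewer than $2^k$ subgroups $V_0$, and $2^{-7}+8/84<1$.
\end{proof}

Our last lemma is equivalent to the equality $m(\PGL_2(7))=3$ recorded in~\cite[Section~4]{ls2}. We give a direct proof.

\begin{lemma}\label{pgl}
If $H=\PGL_2(7)$, then $\nu(H)=2$.
\end{lemma}
\begin{proof}
Let $S=\PSL_2(7)$. The maximal subgroups of $H$ other than $S$ are $7{:}6$, $D_{12}$ and $D_{16}$, and $H$ interchanges the two classes of four-subgroups of $S$~\cite{atlas}.

Suppose that $\nu(H)\ge3$. After enlarging $K$, we have a supplement $K$ and a set $\{x_1,x_2,x_3\}\subseteq S$ minimal subject to generating $H$ with $K$. The groups $A_i=\langle K,x_i\rangle\cap S$ generate $S$, while each $A_{ij}=\langle A_i,A_j\rangle$ is proper. In particular, the $A_i$ are pairwise incomparable. All these groups are normalized by a $2$-element $y\in K\setminus S$, and $y$ normalizes no four-subgroup of $S$. Hence, for $i\ne j$, the group $A_{ij}$ is $7{:}3$, $\Sym(3)$ or $D_8$. The last is impossible, because one of $A_i$ and $A_j$ would generate a $y$-invariant four-group together with $Z(A_{ij})$.

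It follows that $y$ lies in $7{:}6$ or $D_{12}$, so it is an involution. An involution of $7{:}6$ normalizes only one subgroup of order $3$. So the orders of any two of the $A_i$ are $(7,3)$, $(3,2)$ or $(2,2)$, in some order. The three orders are therefore $(2,2,2)$ or $(3,2,2)$. In the first case $y$ centralizes $S$, and in the second $S$ has a normal subgroup of order $3$. Both are impossible, and~\eqref{nu} completes the proof.
\end{proof}

\subsection{Assembling the proof}
\begin{proof}[Proof of Theorem~$\ref{main}$\eqref{m1}]
Proposition~\ref{closed} makes Tarski's argument available. Every $pp$-base has cardinality between $d_{pp}(G)$ and $m(G)$, and the value $d_{pp}(G)$ occurs. By~\cite[Lemma~2.3]{ls}, there is a $pp$-base $B$ with $|B|=m(G)$. Put
$$X_0=B\cup\{1\},\qquad X_{i+1}=\bigcup_{x,y\in X_i}\pp(\langle x,y\rangle).$$
The union of this increasing chain is closed, so it equals $\pp(G)$. Give a $pp$-element the weight $3^i$, where $i$ is least such that it lies in $X_i$.

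Let $d_{pp}(G)\le k<m(G)$. Among the $pp$-bases of cardinality at most $k$, choose $A$ of least total weight. As $B$ is independent, some $a\in A$ has weight $3^i$ with $i\ge1$. Replace $a$ by $x,y\in X_{i-1}$ with $a\in\langle x,y\rangle$. The resulting generating set has at most $k+1$ elements and smaller total weight. By the choice of $A$, any $pp$-base contained in it has cardinality exactly $k+1$.
\end{proof}

In particular,
\begin{equation}\label{count}
s(G)=m(G)-d_{pp}(G)+1.
\end{equation}

We shall build generating sets by descending a chief series. At an abelian factor we use the following observation. Suppose that $N$ is an abelian minimal normal subgroup of $G$ and $UN=G$. If $N\le\Phi(G)$, then $U=G$. In any case $G=\langle U,x\rangle$ for every $1\ne x\in N$, because $\langle U,x\rangle\cap N\unlhd G$. Thus a Frattini factor requires no new generator, and any other abelian factor requires at most one new $pp$-element.

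\begin{proof}[Proof of Theorem~$\ref{main}$\eqref{m2}]
The bound $b+1$ comes from applying the argument of~\cite{ls} to every chief factor. Let $N$ be a non-abelian minimal normal subgroup of $G$, and let $U$ be a supplement generated by $d_{pp}(G/N)$ elements of $\pp(G)$. There is a non-empty set of at most $t(H)$ non-identity elements of $\pp(S_1)$ which generates $H$ together with $U^*$. By Lemma~\ref{scott}, it generates $G$ together with $U$. Hence $d_{pp}(G)\le d_{pp}(G/N)+t(H)$. By~\eqref{nu} and Lemma~\ref{mjump}, the difference $m-d_{pp}$ increases at each non-abelian factor and does not decrease at an abelian one. So $s(G)\ge b+1$ by~\eqref{count}.

For the second bound, let $V$ be the largest elementary abelian $2$-quotient of $G$, say $|V|=2^k$. Fix a chief series through the kernel of $G\to V$. Let $c$ be the number of its abelian non-Frattini factors, and $b'$ the number of its non-abelian factors with $\nu(H)\ge3$. By Lemma~\ref{mjump} and~\eqref{nu},
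\begin{equation}\label{lower}
m(G)\ge c+2b+b'.
\end{equation}

Put $v=\lfloor\log_{84}b\rfloor+1$, so that $84^v>b$, and let $u=k+v+6$. In $V$, take $y_1=\dots=y_{12}=1$ and take $z_1,\dots,z_u$ as in Lemma~\ref{code}. We descend the series from $V$ to $G$, keeping a list of $pp$-elements that generates the current quotient. At each step we lift the whole list and possibly add one element. The $y_i$ and $z_i$ remain $2$-elements, and their images in $V$ do not change.

Abelian factors are treated as above. They add at most $c-k$ elements, since the $k$ factors of $V$ are non-Frattini. At a non-abelian factor, we first choose the lifts of the $y_i$ as in Lemma~\ref{lift}\eqref{li1}. If $\nu(H)\ge3$, we add an involution of $S_1$, and the new list generates by Lemma~\ref{scott}.

If $\nu(H)=2$, we add nothing. Instead we choose the lifts of the $z_i$ by Lemma~\ref{lift}\eqref{li2}, with $W$ generated by the other members of the list. By Lemma~\ref{small}, there are three cases in which to check the hypothesis.
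\begin{itemize}
\item If $n\ge2$, then $\omega_S^{2(u-6)}\ge56^{2v}\ge5\cdot84^v>5b$.
\item If $n=1$ and $\omega_S\ge84$, then $\prod_i\omega(\pi(z_i)S)\ge\omega_S^{v+6}>b\,|\Aut(S)|$ by Lemma~\ref{twelve}.
\item If $n=1$ and $H$ is $\PGL_2(7)$ or $\PGL_2(11)$, then the epimorphism $G\to H/S$ factors through $V$. Lemma~\ref{code} gives $\prod_i\omega(\pi(z_i)S)\ge1320\cdot84^v>b\,|\Aut(S)|$.
\end{itemize}
At the end of the descent we obtain
$$d_{pp}(G)\le12+u+(c-k)+b'=c+b'+v+18.$$
Together with~\eqref{count} and~\eqref{lower}, this gives $s(G)\ge2b-v-17\ge2b-\log_{84}b-18$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main}$\eqref{m3}]
Let $H=\PGL_2(7)$ and $S=\PSL_2(7)$. Let $V$ be elementary abelian of order $2^k$, and let $V_1,\dots,V_b$ be subgroups of index $2$, with repetitions allowed. Define
$$G=\{(z,x_1,\dots,x_b)\in V\times H^b\mid\text{for each }j,\ x_j\in S\text{ if and only if }z\in V_j\}.$$
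This is an extension of $S^b$ by $V$. Each of the $b$ copies of $S$ is normal in $G$, and $G$ induces $H$ on it. By Lemmas~\ref{mjump} and~\ref{pgl}, $m(G)=k+2b$. Taking $k=1$ and using $d_{pp}(G)\ge2$, we get $s(G)\le2b$.

Now take $k=7$, and let each of the $127$ subgroups of index $2$ occur at least $\lfloor b/127\rfloor$ times among the $V_j$. Suppose that the $pp$-elements $g_1,\dots,g_d$ generate $G$. A non-identity element of $V$ lies outside exactly $64$ of these subgroups. Averaging, as in the Plotkin bound, gives a subgroup $V_0$ of index $2$ such that at most $64d/127$ of the $g_i$ have image outside $V_0$.

For each $j$ with $V_j=V_0$, compose the $j$th projection $G\to H$ with each of the $336$ inner automorphisms of $H$. This gives at least $336\lfloor b/127\rfloor$ distinct epimorphisms, each determined by the images of the $g_i$. If the image of $g_i$ in $V$ lies outside $V_0$, then they all send $g_i$ to one of the $112$ elements of $2$-power order in $H\setminus S$. Otherwise they send $g_i$ to a $p$-element of $S$, for a prime $p$ depending only on $i$. There are $64$, $57$ and $49$ such elements for $p=2$, $3$ and $7$, and one for any other $p$. Therefore
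$$336\lfloor b/127\rfloor\le64^d(7/4)^{64d/127}\le85^d.$$
If $b\ge127$, the left side is at least $b$, so $d\ge\log_{85}b$. The same holds for $b<127$, because $d\ge7$. By~\eqref{count}, $s(G)\le2b-\log_{85}b+8$. One of the two groups constructed satisfies the required bound.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor}$]
We may assume that $G$ has $b\ge1$ non-abelian chief factors. Theorem~\ref{main}\eqref{m2} gives $b\le k-1$, and then $2b\le k+\log_{84}b+18\le k+\log_{84}k+18$.
\end{proof}

\section{Proof of Theorem~\ref{bound}}\label{last}
Put $v=\lfloor\log_{16}b\rfloor+1$ and $u=v+6$. Start in the trivial quotient of $G$ with the list $y_1,\dots,y_{12},z_1,\dots,z_u$ of identity elements, to be lifted as $2$-elements, and descend the given chief series. The abelian factors add at most $c$ elements. At a non-abelian factor, Lemmas~\ref{twelve} and~\ref{small} give
$$\omega_S^u\ge16^v|\Aut(S)|>b\,|\Aut(S)|\qquad\text{and}\qquad\omega_S^{2(u-6)}\ge16^{2v}>5b.$$
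So Lemma~\ref{lift} applies, and no element has to be added. Hence
$$d_{pp}(G)\le12+u+c\le c+\log_{16}b+19,$$
which proves Theorem~\ref{bound}.

Finally, $\Alt(5)^b$ has $120b$ epimorphisms onto $\Alt(5)$, and $\Alt(5)$ has at most $25$ elements of $p$-power order for each prime $p$. So $d$ generators of prime power order must satisfy $25^d\ge120b$. This gives the bound $d_{pp}(\Alt(5)^b)\ge\log_{25}b$ stated in the introduction.

\end{document}
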